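\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ee{{\rm e}}
\newcommand\di{{\,\rm d}}
\newcommand\norm[1]{\|#1\|}
\newcommand\sigmaess{\sigma_{\rm ess}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Optimal $L_1$-Estimates for Dirichlet Eigenfunctions\\
and a Sharp Bound for the Heat Content}
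\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be an eigenfunction, with eigenvalue $\la$, of the Dirichlet
Laplacian of an arbitrary open set in $\R^d$. We prove that
$\norm\Phi_1^2\le C_d(\mu-\la)^{-d/2}N\norm\Phi_2^2$ for every $\mu>\la$,
where $N$ is the number of eigenvalues below $\mu$ and $C_d$ is explicit.
This improves estimates of van den Berg, Hempel and Voigt and of Vogt. For
$d\ge2$ it is optimal in $\la$, $\mu$ and $N$, up to the value of $C_d$.
A second estimate covers eigenvalues in gaps of the essential spectrum.
Finally, we show that the heat content at time $t$ is at most
$(4\pi t)^{d/2}$ times the heat trace at the same time. Here the constant
is sharp.
\end{abstract}

\section*{Introduction}

Let $\Omega\subseteq\R^d$ be open and non-empty, and let $H_\Omega$ be its
Dirichlet Laplacian, the self-adjoint operator in $L_2(\Omega)$ associated
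with the form $\norm{\nabla u}_2^2$ on $H_0^1(\Omega)$. For an interval $I$
we denote by $N(I)\in\N_0\cup\{\infty\}$ the rank of the spectral projection
of $H_\Omega$ for $I$, and we put $N_\mu:=N([0,\mu])$. We are concerned with
bounds for the $L_1$-norm of an eigenfunction $\Phi$ in which the volume of
$\Omega$, which may be infinite, is replaced by spectral data.

Such bounds were found by van den Berg, Hempel and Voigt. If $H_\Omega$ has
compact resolvent, lowest eigenvalue $\la_1$, and $H_\Omega\Phi=\la\Phi$,
then their main result \cite[Theorem~0.1]{BHV} states that
\begin{equation}\label{bhv}
 \norm\Phi_1^2\le C\la_1^{-d/2}\Bigl(\Bigl(\frac\la{\la_1}\Bigr)^d
 (\log N_{2\la})^dN_{2\la}+\Bigl(\frac\la{\la_1}\Bigr)^{4d-3}\Bigr)
 \norm\Phi_2^2
\end{equation}
with $C$ depending only on $d$. The best later result that we know of is due
to Vogt \cite[Theorem~1.1]{Vo}. He removed $\la_1$ and the logarithm of the
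counting function, and showed for $\la<\mu<\inf\sigmaess(H_\Omega)$ that
\begin{equation}\label{vogt}
 \norm\Phi_1^2\le 35^{d+1}d^{d/2}\,(\mu-\la)^{-d/2}
 \Bigl(\log\frac{3\mu}{\mu-\la}\Bigr)^dN_\mu\norm\Phi_2^2 .
\end{equation}
The remaining logarithm is unbounded as $\mu/\la\to1$. This is the relevant
regime when $\norm\Phi_1$ is to be estimated by the distance from $\la$ to
the next eigenvalue or to the essential spectrum. We show that the logarithm
can be dropped. Let $\omega_d$ be the volume of the unit ball, and put
\begin{equation}\label{Cd}
 C_d:=2^d\,d!\,\omega_d\Bigl(1+\frac d2\Bigr)\Bigl(1+\frac2d\Bigr)^{d/2}.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^d$ be open, and let $\Phi$ be an eigenfunction of
$H_\Omega$ with eigenvalue $\la$. Then, for all $\mu>\la$,
\begin{equation}\label{main-est}
 \norm\Phi_1^2\le C_d\,(\mu-\la)^{-d/2}\,N([0,\mu))\,\norm\Phi_2^2 .
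\end{equation}
\end{theorem}

For $d\ge2$ nothing in \eqref{main-est} can be improved except the constant.
Indeed, for all prescribed $\la<\mu$ there are sets, with arbitrarily large
counting function, for which the two sides agree up to a factor depending
only on $d$ (Proposition~\ref{optimal}). One has $C_2=32\pi$, whereas the
constant in \eqref{vogt} is $85750$ for $d=2$, and
$C_d^{1/d}\sim(8\pi d/\ee)^{1/2}\approx3.04\sqrt d$ as $d\to\infty$. We do
not determine the best constant. For $d\ge2$ we show that it lies between the
Weyl constant
\[
 W_d:=(2\pi)^d/\omega_d=(4\pi)^{d/2}\,\Gamma(1+d/2)
\]
and $\ee(1+d/2)2^dW_d$.

None of the above estimates says anything about eigenvalues above
$\inf\sigmaess(H_\Omega)$. It was proved in \cite[Section~4]{BHV} that the
eigenfunctions of every discrete eigenvalue are integrable, and the problem
of estimating their $L_1$-norms was raised there. Our second result solves
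it. Only the spectrum near $\la$ enters.

\begin{theorem}\label{gap}
Let $\Omega\subseteq\R^d$ be open, and let $\Phi$ be an eigenfunction of
$H_\Omega$ with eigenvalue $\la$. Let $0<h\le\sqrt\la$ and
$I_h:=\bigl((\sqrt\la-h)^2,(\sqrt\la+h)^2\bigr)$. Then
\begin{equation}\label{gap-est}
 \norm\Phi_1^2+\la^{-1}\norm{\nabla\Phi}_1^2
 \le 2C_d\,h^{-d}\,N(I_h)\,\norm\Phi_2^2 .
\end{equation}
\end{theorem}

The proofs in \cite{BHV,Vo} split $\Omega$ into a part of controlled volume
and a part on which $\Phi$ decays. We need no such splitting. Instead we
combine three observations on the functions $F_y\Phi$, where
$F_y(x)=\ee^{-a|x-y|}$ and $y\in\R^d$.

(1) Since $|\nabla F_y|=aF_y$, each $F_y\Phi$ has Rayleigh quotient exactly
$\la+a^2$, however small $\Phi$ may be near $y$.

(2) On the space of Lipschitz multiples of $\Phi$ the Rayleigh quotient is at
least $\la$, even if $\Phi$ is not a ground state. Hence, for
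$a^2<\mu-\la$, a single projection of rank at most $N([0,\mu))$ captures a
fixed proportion of the norm of every $F_y\Phi$.

(3) When these norms, rather than their squares, are integrated over $y$, the
$L_1$-norm of $\Phi$ appears on one side and the square root of the rank on
the other.

The identity behind (1) is the familiar one from Agmon's method \cite{Ag}.
Averaging over a family of trial functions goes back to Kr\"oger \cite{Kr}.
Multiples of the ground state were used by Laptev \cite{La} and by Colbois,
El Soufi and Savo \cite{CES} to bound higher eigenvalues in terms of
$L_p$-norms of the ground state with $p>2$.

The estimates \eqref{bhv} and \eqref{vogt} were applied to compare the
\emph{heat content} and the \emph{heat trace},
\[
 Q_\Omega(t):=\int_\Omega\int_\Omega p_\Omega(x,y;t)\di x\di y,\qquad
 Z_\Omega(t):=\int_\Omega p_\Omega(x,x;t)\di x,
\]
where $p_\Omega$ is the Dirichlet heat kernel. The upper bound for
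$Q_\Omega(t)$ in \cite[Theorem~5.1]{BHV} contains $Z_\Omega(t/6)^3$, and
\cite[Theorem~1.7]{Vo} gives
$Q_\Omega(t)\le c_{\eps,d}\la_1^{-d/2}Z_\Omega(t/(2+\eps))^2$. By a separate
argument we obtain the sharp form of this comparison.

\begin{theorem}\label{heat}
For every open set $\Omega\subseteq\R^d$ and all $s,t>0$,
\begin{equation}\label{heat-est}
 (4\pi s)^{d/2}Z_\Omega(t+s)\le Q_\Omega(t)\le(4\pi t)^{d/2}Z_\Omega(t).
\end{equation}
If $\vol(\Omega)<\infty$, then $Q_\Omega(t)/\bigl((4\pi t)^{d/2}Z_\Omega(t)
\bigr)\to1$ as $t\to0$.
\end{theorem}

The new part is the second inequality. The first is elementary; for $s=t$ see
\cite{BD} and \cite[Theorem~5.1]{BHV}.

In Section~\ref{s-est} we deduce Theorem~\ref{main} from
Proposition~\ref{basic} and Lemma~\ref{capture}, and we discuss extensions
and optimality. These two auxiliary results are proved in
Sections~\ref{s-basic} and~\ref{s-weight}. Section~\ref{s-gap} contains the
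proof of Theorem~\ref{gap}. In Section~\ref{s-heat} we prove
Theorem~\ref{heat} and derive sharp bounds for eigenfunctions and for the
torsional rigidity.

\medskip
{\bf Convention.} All functions are real-valued. For a complex eigenfunction
one may treat the real and imaginary parts separately, at the cost of a
factor $2$ in \eqref{main-est} and \eqref{gap-est}. For a vector-valued
function $\Psi$ we write $\norm\Psi_p$ for the $L_p$-norm of its Euclidean
length $|\Psi|$.

\section{Bounds for the $L_1$-norm}\label{s-est}

For $a>0$ and $y\in\R^d$ we write throughout
\[
 F_y(x):=\ee^{-a|x-y|}\qquad(x\in\R^d).
\]
This function is bounded and Lipschitz, and $|\nabla F_y|=aF_y$ almost
everywhere. Theorems~\ref{main} and~\ref{gap} both rest on the following
estimate, which involves no differential operator.

\begin{proposition}\label{basic}
Let $m\in\N$, $a,\kappa>0$ and $\Psi\in L_2(\Omega;\R^m)$. Suppose that $P$
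is an orthogonal projection of finite rank $n$ in $L_2(\Omega;\R^m)$ with
\begin{equation}\label{hyp}
 \norm{P(F_y\Psi)}_2^2\ge\kappa\norm{F_y\Psi}_2^2\qquad(y\in\R^d).
\end{equation}
Then $\Psi$ is integrable, and
\[
 \norm\Psi_1^2\le 2^d\,d!\,\omega_d\,\frac{n}{\kappa a^d}\,\norm\Psi_2^2 .
\]
In particular, if $a^2=\frac d{d+2}b^2$ and $\kappa=1-a^2/b^2$ for some
$b>0$, then $\norm\Psi_1^2\le C_d\,b^{-d}n\norm\Psi_2^2$.
\end{proposition}

Below the essential spectrum, the projection is supplied by the next lemma.

\begin{lemma}\label{capture}
Let $\Phi$ be an eigenfunction of $H_\Omega$ with eigenvalue $\la$, and let
$\mu>\la$. There is an orthogonal projection $P$ in $L_2(\Omega)$, of rank at
most $N([0,\mu))$, such that
\[
 \norm{P(F_y\Phi)}_2^2\ge\Bigl(1-\frac{a^2}{\mu-\la}\Bigr)
 \norm{F_y\Phi}_2^2\qquad(a>0,\ y\in\R^d).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $N([0,\mu))<\infty$. Apply Proposition~\ref{basic} with $m=1$,
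$\Psi=\Phi$, $b=\sqrt{\mu-\la}$ and the projection from Lemma~\ref{capture}.
\end{proof}

Let $\la_1\le\la_2\le\dots$ be the eigenvalues below the essential spectrum,
repeated according to multiplicity. If there are only $n$ of them, put
$\la_{n+1}:=\inf\sigmaess(H_\Omega)$. The choices $\mu=(1+\vartheta)\la_k$
and $\mu=\la_{n+1}$ give the following.

\begin{corollary}\label{cor}
Let $\Phi$ be an eigenfunction for the eigenvalue $\la_k$. Then
\[
 \norm\Phi_1^2\le C_d\,(\vartheta\la_k)^{-d/2}N_{(1+\vartheta)\la_k}
 \norm\Phi_2^2\qquad(\vartheta>0),
\]
and, whenever $\la_{n+1}>\la_k$,
\[
 \norm\Phi_1^2\le C_d\,n\,(\la_{n+1}-\la_k)^{-d/2}\norm\Phi_2^2 .
\]
\end{corollary}

\begin{remarks}\label{ext}
(a) The proof of Lemma~\ref{capture} uses only two properties of the closed,
semi-bounded form $\tau$ of the operator. Its domain is stable under
multiplication by bounded Lipschitz functions $f$, and
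\[
 \tau(fu,fu)=\tau(u,f^2u)+\int|\nabla f|^2u^2\di x .
\]
So Theorem~\ref{main} holds, with the same constant and with $(-\infty,\mu)$
in place of $[0,\mu)$, for Schr\"odinger operators $H_\Omega+V$ with
$V_+\in L_{1,\rm loc}(\Omega)$ and $V_-$ form bounded with bound less
than~$1$. By \cite[Lemmas~2.2 and~2.3]{Vo} it also holds for the whole class
of operators for which \eqref{vogt} was proved, namely those generating a
self-adjoint positive semigroup dominated by the free heat semigroup.

(b) There is also a version for Riemannian manifolds; see
Remark~\ref{manifold}.
\end{remarks}

We turn to optimality. For $d=1$ the operator $H_\Omega$ is a direct sum over
intervals, and a better bound holds for $\mu$ close to $\la$
\cite[Remark~1.5]{BHV}. For $d\ge2$ we use the following approximation
theorem of Dal Maso and Mosco \cite{DM}; see also \cite[Chapter~4]{BB}.

\begin{quote}
(A) \emph{Let $d\ge2$, let $B$ be an open cube and $0\le V\in L_\infty(B)$.
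There are open sets $\Omega_j\subseteq B$ such that $H_{\Omega_j}^{-1}$,
extended by zero, converges strongly in $L_2(B)$ to $(H_B+V)^{-1}$.}
\end{quote}

These inverses are self-adjoint and map the unit ball into a fixed bounded
subset of $H_0^1(B)$. By Rellich's theorem the convergence therefore holds in
norm. Consequently $\la_k(H_{\Omega_j})\to\la_k(H_B+V)$ for every $k$. As the
lowest eigenvalue of $H_B+V$ is simple, the normalized ground states, with
suitable signs, converge in $L_2(B)$ and hence in $L_1(B)$. Perforated sets
were used for related extremal problems in \cite{BFNT,BBK}.

\begin{proposition}\label{optimal}
Let $d\ge2$.

{\rm(a)} Let $0<\la<\mu$ and $n\in\N$. There are a bounded open set $\Omega$
with $N_\mu\ge n$ and an eigenfunction $\Phi$ of $H_\Omega$ with eigenvalue
$\la$ such that
\[
 \norm\Phi_1^2\ge(1+d/2)^{-d/2}(\mu-\la)^{-d/2}N_\mu\norm\Phi_2^2 .
\]
If $\mu\le(1+2/d)\la$, one can arrange that $N_\mu=n$.

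{\rm(b)} For every $\eta>0$ there is an open set $\Omega\subseteq(0,1)^d$
with a ground state $\Phi$ satisfying
$\norm\Phi_1^2\ge(1-\eta)\norm\Phi_2^2$. Consequently, \eqref{main-est} fails
if $C_d$ is replaced by a constant less than $W_d$.
\end{proposition}

\begin{proof}
(a) Passing to $n$ disjoint translates of $\Omega$, with the same
eigenfunction on each, multiplies both $N_\mu$ and
$\norm\Phi_1^2/\norm\Phi_2^2$ by $n$. So we may take $n=1$. By scaling, only
$\vartheta:=(\mu-\la)/\la$ needs to be prescribed. The cube $B=(0,\pi)^d$ has
lowest eigenvalues $d$ and $d+3$, and its ground state satisfies
$\norm\Phi_1^2=(8/\pi)^d\norm\Phi_2^2$.

If $\vartheta>2/d$, take $\Omega=B$ and $\la=d$. Then
$N_\mu\le\mu^{d/2}\le(1+d/2)^{d/2}(\mu-\la)^{d/2}$, and the assertion
follows.

If $\vartheta\le2/d$, apply (A) with the constant potential
$V=2/\vartheta-d$. Let $\la=\la_1(H_{\Omega_j})$ and $\mu=(1+\vartheta)\la$.
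As $j\to\infty$ we have $\mu-\la\to2$ and $\la_2(H_{\Omega_j})-\la\to3$.
Thus $N_\mu=1$ for large $j$, while
\[
 (\mu-\la)^{d/2}\norm\Phi_1^2/\norm\Phi_2^2\to2^{d/2}(8/\pi)^d>1 .
\]

(b) Let $B=(0,1)^d$ and $0<\eps<1/2$. Choose $\varphi\in C^\infty([0,1])$
which vanishes at $0$ and $1$, is affine near these points, satisfies
$0<\varphi\le1$ on $(0,1)$, and equals $1$ on $[\eps,1-\eps]$. Put
$u(x):=\varphi(x_1)\cdots\varphi(x_d)$. Then $\Delta u/u$ is bounded, so
$V:=\Delta u/u+c\ge0$ for a large constant $c$. As a positive eigenfunction,
$u$ is the ground state of $H_B+V$, and
$\norm u_1^2/\norm u_2^2\ge\norm u_1\ge(1-2\eps)^d$. Now (A) gives the first
assertion. For the second, let $\mu\to\infty$ in \eqref{main-est} and use
$N_\mu(H_\Omega)\le N_\mu(H_B)\sim\mu^{d/2}/W_d$.
\end{proof}

\begin{remark}
The duplication formula gives $d!\le2^d\,\Gamma(1+d/2)^2$, and hence
\[
 \frac{C_d}{W_d}=\frac{d!}{\Gamma(1+d/2)^2}\Bigl(1+\frac d2\Bigr)
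 \Bigl(1+\frac2d\Bigr)^{d/2}\le\ee\Bigl(1+\frac d2\Bigr)2^d .
\]
One might hope that \eqref{main-est} holds with $W_d$ in place of $C_d$. This
is false for $d=2$: the ground state of $(0,\pi)^2$, with $\mu=5$, requires a
constant of at least $192/\pi^2>4\pi=W_2$. The semiclassical constant does
become correct when the eigenvalues are counted with exponential weights; see
Corollary~\ref{heat-cor}(b).
\end{remark}

\section{Proof of Proposition \ref{basic}}\label{s-basic}

Put
\[
 v(a):=\int_{\R^d}\ee^{-a|x|}\di x=d!\,\omega_d\,a^{-d}.
\]
We estimate $\int_{\R^d}\norm{F_y\Psi}_2\di y$ from both sides. By the
Schwarz inequality,
\[
 \int_\Omega F_y^2\,|\Psi|\di x\le v(2a)^{1/2}\norm{F_y\Psi}_2 .
\]
Integration over $y$ and Tonelli's theorem give
\begin{equation}\label{below}
 v(2a)^{1/2}\norm\Psi_1\le\int_{\R^d}\norm{F_y\Psi}_2\di y .
\end{equation}

Let $e_1,\dots,e_n$ be an orthonormal basis of $\ran P$, and let
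$\varrho:=\sum_j|e_j|^2$, so that $\int_\Omega\varrho\di x=n$. The vector
$G(x):=(\Psi(x)\cdot e_j(x))_{j=1}^n\in\R^n$ satisfies
$|G|\le|\Psi|\varrho^{1/2}$. Therefore
\[
 \norm{P(F_y\Psi)}_2=\Bigl|\int_\Omega F_y\,G\di x\Bigr|
 \le\int_\Omega F_y\,|\Psi|\varrho^{1/2}\di x .
\]
Integrating over $y$ and using \eqref{hyp}, we find
\begin{equation}\label{above}
 \kappa^{1/2}\int_{\R^d}\norm{F_y\Psi}_2\di y
 \le v(a)\int_\Omega|\Psi|\varrho^{1/2}\di x
 \le v(a)\,n^{1/2}\norm\Psi_2 .
\end{equation}
Since $v(a)^2/v(2a)=2^dd!\,\omega_da^{-d}$, the first assertion follows from
\eqref{below} and \eqref{above}. For the special choice of parameters one has
$\kappa^{-1}=1+d/2$ and $a^{-d}=(1+2/d)^{d/2}b^{-d}$, which gives the
constant \eqref{Cd}. \qed

\section{Exponentially weighted eigenfunctions}\label{s-weight}

In this section we prove Lemma~\ref{capture}. The spectral projection of
$H_\Omega$ itself would not give the stated bound, because $H_\Omega$ may
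have spectrum far below $\la$. We therefore first restrict the form to the
multiples of $\Phi$.

\begin{proof}[Proof of Lemma~\ref{capture}]
Let $f\colon\R^d\to\R$ be bounded and Lipschitz. Then $f\Phi$ and $f^2\Phi$
belong to $H_0^1(\Omega)$, and
$|\nabla(f\Phi)|^2=\nabla\Phi\cdot\nabla(f^2\Phi)+|\nabla f|^2\Phi^2$.
Testing the eigenvalue equation with $f^2\Phi$ yields
\begin{equation}\label{agmon}
 \norm{\nabla(f\Phi)}_2^2=\la\norm{f\Phi}_2^2
 +\int_\Omega|\nabla f|^2\Phi^2\di x .
\end{equation}

Let $\mathcal V$ be the closure in $H_0^1(\Omega)$ of the vector space of all
such functions $f\Phi$, and let $\mathcal K$ be the closure of $\mathcal V$
in $L_2(\Omega)$. The form $\norm{\nabla u}_2^2$ with domain $\mathcal V$ is
closed and densely defined in $\mathcal K$. Let $A$ be the associated
self-adjoint operator in $\mathcal K$. By \eqref{agmon} we have $A\ge\la$.
Define $P$ to be the spectral projection of $A$ for $[\la,\mu)$, extended by
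zero on $\mathcal K^\perp$.

If $0\ne u\in\ran P$, then $u\in H_0^1(\Omega)$ and
$\norm{\nabla u}_2^2<\mu\norm u_2^2$. Hence $u$ does not lie in the spectral
subspace of $H_\Omega$ for $[\mu,\infty)$. In other words, the spectral
projection of $H_\Omega$ for $[0,\mu)$ is injective on $\ran P$, and so the
rank of $P$ is at most $N([0,\mu))$.

For $u\in\mathcal V$, the spectral theorem for $A$ gives
\[
 \norm{\nabla u}_2^2\ge\la\norm{Pu}_2^2+\mu\norm{u-Pu}_2^2
 =\mu\norm u_2^2-(\mu-\la)\norm{Pu}_2^2 .
\]
For $u=F_y\Phi$ the left hand side equals $(\la+a^2)\norm u_2^2$, by
\eqref{agmon}. Thus $(\mu-\la)\norm{Pu}_2^2\ge(\mu-\la-a^2)\norm u_2^2$.
\end{proof}

\begin{remark}\label{manifold}
The extension to manifolds of sub-exponential growth was proposed in the
introduction of \cite{BHV}. Let $\Omega$ be an open subset of a complete
connected Riemannian manifold $X$, and put
$F_y:=\ee^{-a\dist(\cdot,y)}$ and $v_a(y):=\int_XF_y\di x$. The proof above
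applies without change. In Section~\ref{s-basic} one replaces $v(a)$ and
$v(2a)$ by suprema and infima over $X$. For $0<a^2<\mu-\la$ this gives
\[
 \norm\Phi_1^2\le\frac{(\sup v_a)^2\sup v_{2a}}{(\inf v_{2a})^2}\,
 \frac{\mu-\la}{\mu-\la-a^2}\,N([0,\mu))\,\norm\Phi_2^2 ,
\]
provided $\sup v_a<\infty$ and $\inf v_{2a}>0$. These conditions hold for all
$a>0$ if the volume of balls grows sub-exponentially, uniformly in the
centre, and the volume of unit balls is bounded below.
\end{remark}

\section{Eigenvalues in gaps of the essential spectrum}\label{s-gap}

To localize on both sides of $\la$ we pass to a first order operator, whose
commutator with $F_y$ is bounded pointwise by $aF_y$.

Let $T\colon u\mapsto\nabla u$ be the closed operator from $L_2(\Omega)$ to
$L_2(\Omega;\R^d)$ with domain $H_0^1(\Omega)$. Then $T^*w=-\dv w$ on the
space of all $w\in L_2(\Omega;\R^d)$ with $\dv w\in L_2(\Omega)$, and
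$T^*T=H_\Omega$. The operator
\[
 \mathcal D(u,w):=(T^*w,Tu)\qquad(u\in D(T),\ w\in D(T^*))
\]
is self-adjoint in $L_2(\Omega;\R^{1+d})$, and
$\mathcal D^2=H_\Omega\oplus TT^*$; see for instance \cite[Chapter~5]{Th}.

\begin{proof}[Proof of Theorem~\ref{gap}]
We may assume $N(I_h)<\infty$. Put $k:=\sqrt\la$, and let $P$ be the spectral
projection of $\mathcal D$ for the interval $(k-h,k+h)\subseteq(0,\infty)$.

We first show that $P$ has rank at most $N(I_h)$. If $(u,w)\in\ran P$, then
$(u,w)$ lies in the spectral subspace of $\mathcal D^2$ for $I_h$, and so $u$
lies in the spectral subspace of $H_\Omega$ for $I_h$. If moreover $u=0$,
then $\langle\mathcal D(0,w),(0,w)\rangle=0$. This forces $w=0$, because the
form of $\mathcal D$ is positive definite on $\ran P$. Hence $(u,w)\mapsto u$
maps $\ran P$ injectively into a space of dimension $N(I_h)$.

The function $\Psi=(u,w):=(\Phi,k^{-1}\nabla\Phi)$ satisfies
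$\mathcal D\Psi=k\Psi$. By the product rule, $F_y\Psi$ belongs to the domain
of $\mathcal D$, and
\[
 (\mathcal D-k)(F_y\Psi)=(-\nabla F_y\cdot w,\ u\nabla F_y).
\]
The length of the right hand side is at most $aF_y|\Psi|$ almost everywhere.
By the spectral theorem,
\[
 h^2\norm{(1-P)(F_y\Psi)}_2^2\le\norm{(\mathcal D-k)(F_y\Psi)}_2^2
 \le a^2\norm{F_y\Psi}_2^2 .
\]
So \eqref{hyp} holds with $\kappa=1-a^2/h^2$ whenever $0<a<h$, and
Proposition~\ref{basic} with $b=h$ gives
\[
 \norm\Psi_1^2\le C_d\,h^{-d}N(I_h)\norm\Psi_2^2 .
\]
Finally, $\norm\Psi_2^2=2\norm\Phi_2^2$, and the triangle inequality for the
integral of the $\R^2$-valued function $(|u|,|w|)$ shows that
$\norm\Psi_1^2\ge\norm\Phi_1^2+\la^{-1}\norm{\nabla\Phi}_1^2$.
\end{proof}

If $0<\delta\le\la$ and $h=\delta/(3\sqrt\la)$, then
$I_h\subseteq(\la-\delta,\la+\delta)$. This gives the following quantitative
form of the integrability result in \cite[Section~4]{BHV}.

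\begin{corollary}
Let $\la$ be an eigenvalue of $H_\Omega$ of finite multiplicity $n$. Suppose
that $0<\delta\le\la$ and that $(\la-\delta,\la+\delta)$ contains no other
point of the spectrum. Then every eigenfunction $\Phi$ for $\la$ satisfies
\[
 \norm\Phi_1^2\le2C_d\,\bigl(3\sqrt\la/\delta\bigr)^d\,n\,\norm\Phi_2^2 .
\]
\end{corollary}

\begin{remark}
For $\Omega=(0,\pi/h)\subseteq\R$ and any eigenvalue $\la$ one has
$N(I_h)=1$ and $\norm\Phi_1^2=8(\pi h)^{-1}\norm\Phi_2^2$. Thus
\eqref{gap-est} is of optimal order for $d=1$. We have not decided whether
the power $h^{-d}$ is optimal for $d\ge2$ and $h/\sqrt\la\to0$.
\end{remark}

\section{Heat content, heat trace and torsional rigidity}\label{s-heat}

We extend $p_\Omega(\cdot,\cdot\,;t)$ by zero to $\R^d\times\R^d$, and we
write $\norm\cdot_{S_q}$ for the Schatten norms. The semigroup property gives
$Z_\Omega(t)=\norm{\ee^{-tH_\Omega/2}}_{S_2}^2$. This equals
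$\sum_k\ee^{-t\la_k}$ if $H_\Omega$ has compact resolvent, and is infinite
otherwise. We use the standard facts (see \cite{Da}) that $p_\Omega$ is
non-negative and symmetric, that it is bounded by $(4\pi t)^{-d/2}$, and that
$p_{\Omega\cap B(0,R)}$ increases to $p_\Omega$ as $R\to\infty$.

Davies' method \cite{Da} derives Gaussian bounds from estimates for the
operator norm of $\ee^{\xi\cdot x}\ee^{-sH_\Omega}\ee^{-\xi\cdot x}$; a
precise version is used in \cite[Section~3]{Vo}. We estimate the
Hilbert--Schmidt norm instead. The following lemma is an operator version of
Bernstein's matrix inequality
$\operatorname{tr}(\ee^{A}\ee^{A^*})\le\operatorname{tr}\ee^{A+A^*}$
\cite{Be}.

\begin{lemma}\label{HS}
For all $\xi\in\R^d$ and $s>0$,
\[
 \iint p_\Omega(x,y;s)^2\,\ee^{2\xi\cdot(x-y)}\di x\di y
 \le\ee^{2s|\xi|^2}Z_\Omega(2s).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Omega$ is bounded.
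Multiplication by $\ee^{\xi\cdot x}$ is then a bounded invertible operator
$M$ in $L_2(\Omega)$. It maps
$D(H_\Omega)=\{u\in H_0^1(\Omega)\,;\ \Delta u\in L_2(\Omega)\}$ onto itself.
Hence
\[
 S(s):=\ee^{-s|\xi|^2}M\ee^{-sH_\Omega}M^{-1}\qquad(s\ge0)
\]
is a $C_0$-semigroup whose generator $L$ has domain $D(H_\Omega)$ and acts as
$Lu=\Delta u-2\xi\cdot\nabla u$. We have to show that
$\norm{S(s)}_{S_2}^2\le Z_\Omega(2s)$.

For $r\ge0$ let $U(r)$ be the contraction in $L_2(\Omega)$ which extends a
function $u$ by zero, forms $u(\cdot-2r\xi)$, and restricts the result to
$\Omega$. Put $V(r):=U(r)\ee^{-rH_\Omega}$. If $u\in D(H_\Omega)$, its
extension by zero belongs to $H^1(\R^d)$, and therefore, as $r\to0$,
\[
 \frac{V(r)u-u}r=U(r)\frac{\ee^{-rH_\Omega}u-u}r+\frac{U(r)u-u}r
 \to\Delta u-2\xi\cdot\nabla u=Lu
\]
in $L_2(\Omega)$. Chernoff's product formula \cite[Theorem~III.5.2]{EN}
states that, for a family of contractions $V(r)$ with $V(0)=1$ whose strong
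derivative at $0$ agrees with the generator of a $C_0$-semigroup $S$ on the
domain of that generator, one has $V(s/n)^n\to S(s)$ strongly as
$n\to\infty$.

By H\"older's inequality for Schatten norms \cite[Theorem~2.8]{Si},
\[
 \norm{V(s/n)^n}_{S_2}\le\norm{V(s/n)}_{S_{2n}}^n
 \le\norm{\ee^{-sH_\Omega/n}}_{S_{2n}}^n=Z_\Omega(2s)^{1/2}.
\]
The Hilbert--Schmidt norm is lower semicontinuous under strong convergence,
by Fatou's lemma. This proves the assertion.
\end{proof}

It follows that the heat kernel, integrated along a translate of the
diagonal, decays at least at the free Gaussian rate, with no loss in the
constant.

\begin{proposition}\label{offdiag}
For all $z\in\R^d$ and $t>0$,
\[
 \int_{\R^d}p_\Omega(x+z,x;t)\di x\le\ee^{-|z|^2/(4t)}Z_\Omega(t).
\]
\end{proposition}

\begin{proof}
Let $\xi\in\R^d$ and $q(x,y):=p_\Omega(x,y;t/2)\,\ee^{\xi\cdot(x-y)}$. The
semigroup property, the Schwarz inequality and Lemma~\ref{HS} give
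\begin{align*}
 \ee^{\xi\cdot z}\int p_\Omega(x+z,x;t)\di x
 &=\iint q(x+z,y)\,q(y,x)\di y\di x\\
 &\le\iint q(x,y)^2\di x\di y\le\ee^{t|\xi|^2}Z_\Omega(t).
\end{align*}
Now choose $\xi=z/(2t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}]
Integrating the estimate of Proposition~\ref{offdiag} over $z\in\R^d$ gives
the second inequality in \eqref{heat-est}. The first follows from
\[
 Z_\Omega(t+s)=\iint p_\Omega(x,y;t)\,p_\Omega(y,x;s)\di y\di x
 \le(4\pi s)^{-d/2}Q_\Omega(t).
\]
If $\vol(\Omega)<\infty$, then
\begin{equation}\label{kac}
 Q_\Omega(t)\le(4\pi t)^{d/2}Z_\Omega(t)\le\vol(\Omega),
\end{equation}
and $Q_\Omega(t)=\langle\ee^{-tH_\Omega}1,1\rangle\to\vol(\Omega)$ as $t\to0$,
by strong continuity.
\end{proof}

We end with three consequences. Recall that the torsional rigidity of
$\Omega$ is $\mathcal T(\Omega)=\int_0^\infty Q_\Omega(t)\di t$.

\begin{corollary}\label{heat-cor}
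Let $\Omega\subseteq\R^d$ be open.

{\rm(a)} One has
$\inf\{t>0\,;\ Q_\Omega(t)<\infty\}=\inf\{t>0\,;\ Z_\Omega(t)<\infty\}$.

{\rm(b)} If $H_\Omega$ has compact resolvent and $H_\Omega\Phi=\la\Phi$, then
\[
 \norm\Phi_1^2\le(4\pi t)^{d/2}\sum_{k=1}^\infty\ee^{-t(\la_k-\la)}\,
 \norm\Phi_2^2\qquad(t>0).
\]

{\rm(c)} If $H_\Omega$ has compact resolvent, then
\[
 \frac{2W_d}{\ee(d+2)}\sum_{k=1}^\infty\la_k^{-1-d/2}\le\mathcal T(\Omega)
 \le W_d\sum_{k=1}^\infty\la_k^{-1-d/2}.
\]

For $d\ge2$, the constants in {\rm(b)} and in the upper bound of {\rm(c)}
cannot be lowered.
\end{corollary}

\begin{proof}
Assertion (a) is immediate from \eqref{heat-est}.

For (b), put $u(y):=\int p_\Omega(x,y;t/2)\di x$, so that
$\norm u_2^2=Q_\Omega(t)$. Integrating
\[
 \ee^{-t\la/2}|\Phi(x)|\le\int p_\Omega(x,y;t/2)|\Phi(y)|\di y
\]
over $x$ and using the Schwarz inequality, we get
$\norm\Phi_1^2\le\ee^{t\la}Q_\Omega(t)\norm\Phi_2^2$. Now apply
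\eqref{heat-est}.

For (c), integrate \eqref{heat-est} over $t$, with $s=dt/2$, and use
\[
 \int_0^\infty(4\pi t)^{d/2}\ee^{-t\la}\di t=W_d\,\la^{-1-d/2},
 \qquad(1+2/d)^{d/2}\le\ee .
\]

Let $d\ge2$. The sharpness of (b) follows from Proposition~\ref{optimal}(b)
and \eqref{kac}, by letting $t\to0$. For (c), apply (A) with $B=(0,1)^d$ and
a constant potential $V=c>0$. Then
\[
 \mathcal T(\Omega_j)=\langle H_{\Omega_j}^{-1}1,1\rangle
 \to\int_0^\infty\ee^{-ct}Q_B(t)\di t .
\]
Since $\la_k(H_{\Omega_j})\ge\la_k(H_B)$, dominated convergence gives
\[
 W_d\sum_k\la_k(H_{\Omega_j})^{-1-d/2}
 \to\int_0^\infty\ee^{-ct}(4\pi t)^{d/2}Z_B(t)\di t .
\]
By \eqref{kac} and $Q_B(t)\to1$ as $t\to0$, both limits are asymptotic to
$1/c$ as $c\to\infty$.
\end{proof}

\end{document}
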